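\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\def\VAR{\mathrm{Var}}
\def\LR{\mathrm{LR}}
\def\CLR{\mathrm{CLR}}
\def\E{\mathbb{E}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}

\begin{document}

\title[Variance of centered likelihood ratio estimators]{A Lyapunov function proof of the variance bound for centered likelihood ratio estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Plech\'a\v{c} that centered likelihood ratio estimators of steady-state sensitivities of continuous time Markov chains have bounded variance in time. The proof applies the generator to one explicit function that dominates the square of the unnormalized estimator, and integrates the resulting inequality. It uses no Burkholder--Davis--Gundy inequality, no fourth moments and no ergodic theorem. The bound holds at every finite time and under weaker assumptions: the increments of the observable may be unbounded, and so may all intensities except the perturbed one.
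\end{abstract}

\maketitle

\section{Introduction}
Models of chemical kinetics and of queues are often continuous time Markov chains (CTMCs) $X(t)$ whose rates depend on a parameter $c$. To calibrate or optimize such a model one needs the derivative
\[
\left.\frac{\partial}{\partial c}\right|_{c=c^*}\pi_c(f)
\]
of the stationary mean of an observable $f$. Finite differences require a second, perturbed chain, and pathwise differentiation requires regularity that jump processes often lack. The likelihood ratio (LR) method \cite{AG,G90} avoids both difficulties by multiplying a time average of $f$ by the score $Z(t)$ of the simulated path. Subtracting the stationary mean first gives the centered likelihood ratio (CLR) estimator
\[
\frac1t\int_0^t \bigl(f(X(s))-\pi_{c^*}(f)\bigr)\,ds\;Z(t)\,.
\]

Simulations in \cite{AKR,HNPV} showed the benefit of centering over long times. Glynn and Olvera-Cravioto \cite{GO} found the limiting mean and distribution of the estimator in discrete time. The main result of Wang and Plech\'a\v{c} \cite[Theorems 5.1 and 5.2]{WP} is that, for CTMCs with bounded intensities and a Foster--Lyapunov function $V$, the variances of the CLR estimator and of its integral form stay bounded as $t\to\infty$.

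Their proof uses the solution $\hat f$ of the Poisson equation to split the time integral into a martingale and a boundary term. It separates this martingale from $Z$ by the Cauchy--Schwarz inequality, bounds the two fourth moments by repeated use of the Burkholder--Davis--Gundy (BDG) inequality, and concludes by $V$-uniform ergodicity. This route needs the increments of $\hat f$ to be $\mathcal O(V^{1/4})$, and $f$ is assumed to have bounded increments for that purpose. Plech\'a\v{c}, Stoltz and Wang \cite[Section 2]{PSW1} follow the same route for diffusions on a torus. It is shorter there because $\hat f$ and its gradient are bounded, which is not available in the setting of \cite{WP}. Related estimators for Langevin dynamics are studied in \cite{PSW2}.

\medskip

In this paper we keep the two factors together. Let $u$ stand for the centered time integral and $y$ for the score multiplied by $c^*$, and let $\cG$ be the generator of the chain extended by these two coordinates. After a rescaling of $f$, the function
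\[
F(x,u)=u^2+2u\hat f(x)+V(x)
\]
is comparable to $u^2+V(x)$, and a few lines of algebra give constants $\Lambda,\beta,\kappa$ with
\[
\cG y^2\le\Lambda\,,\qquad \cG F\le\beta\,,\qquad \cG(y^2F)\le\beta y^2+\kappa F\,.
\]
Hence the means of $y^2$ and $F$ grow at most linearly in time, and the mean of $y^2F$ at most quadratically. This is the theorem.

The tools are classical. The Poisson equation was applied to these estimators in \cite{GO,WP}, and its solution by return times goes back to Derman and Veinott \cite{DV}; see also \cite{GI,GM}. Correcting $u^2$ by $2u\hat f$ is an instance of the perturbed Lyapunov function method \cite{BP,K}. What we add is the drift inequality for the product $y^2F$, which we have not found in the literature. No result of \cite{WP} is used, and the bound on $\hat f$, which is quoted there from \cite{GM}, is proved here.

\medskip

Section~\ref{sec:framework} describes the model and solves the Poisson equation. Section~\ref{sec:variance} proves the variance bounds. Section~\ref{sec:bias}, on which those bounds do not depend, shows that the same estimates also give the asymptotic unbiasedness of the estimators.

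\section{Mathematical framework}\label{sec:framework}

\subsection{The continuous time Markov chain}
As in \cite{WP}, the chain lives on a countable set $E\subset\mathbb Z^n$ and has $m$ reaction channels. Channel $j$ moves the state from $x$ to $x+\nu_j$ with intensity $a_j(x)=c_jb_j(x)$. This intensity is zero when $x+\nu_j\notin E$, and terms with zero intensity are omitted from all formulas. We vary only $c=c_1$, around a nominal value $c^*>0$. The generator is
\[
\cL_c g=\sum_{j=1}^m a_j\,\Delta_jg\,,\qquad \Delta_jg(x)=g(x+\nu_j)-g(x)\,,
\]
and $\pi_c$ is the stationary distribution. Objects without the subscript $c$ are taken at $c^*$, and $\E_x$ is the expectation when $X(0)=x$. If $R_j(t)$ counts the firings of channel $j$, then for a nonexplosive chain
\[
Y_j(t)=R_j(t)-\int_0^ta_j(X(s))\,ds
\]
is a local martingale with predictable quadratic variation $\int_0^ta_j(X(s))\,ds$ \cite{B}.

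\subsection{Likelihood ratio estimators}
Write $Y=Y_1$, so that the score is $Z=Y/c^*$, and set
\[
\bar f=f-\pi(f)\,,\qquad A(t)=\int_0^t\bar f(X(s))\,ds\,.
\]
The CLR estimator and its integral form are
\[
\cS_{\CLR}(t)=\frac1t\,A(t)Z(t)\,,\qquad
\tilde\cS_{\CLR}(t)=\frac1t\int_0^t\bar f(X(s))Z(s)\,ds\,.
\]
Using $f$ in place of $\bar f$ gives the uncentered estimators
\begin{equation}\label{eqn:LR}
\cS_{\LR}(t)=\cS_{\CLR}(t)+\pi(f)Z(t)\,,\qquad
\tilde\cS_{\LR}(t)=\tilde\cS_{\CLR}(t)+\frac{\pi(f)}t\int_0^tZ(s)\,ds\,.
\end{equation}

\subsection{Assumptions and preparatory results}
The following conditions are in force from now on. They concern only the nominal parameter.

\begin{assumption}\label{as:irreducible}
The chain is irreducible.
\end{assumption}

\begin{assumption}\label{as:drift}
There are a function $V:E\to[1,\infty)$ with finite sublevel sets, a finite set $D$ and constants $\alpha,\beta>0$ such that $\cL V\le-\alpha V+\beta\mathbf 1_D$.
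\end{assumption}

\begin{assumption}\label{as:observable}
The observable is $\sqrt V$-bounded, that is, $\sup_x|f(x)|/\sqrt{V(x)}<\infty$.
\end{assumption}

\begin{assumption}\label{as:channel}
There is a constant $\Lambda$ such that $a_1(x)\le\Lambda$ and $a_1(x)V(x+\nu_1)\le\Lambda V(x)$ for all $x\in E$.
\end{assumption}

\begin{remark}\label{rem:compare}
These four conditions are contained in Assumptions 1, 2, 5 and 4 of \cite{WP}, respectively. Moreover, when all intensities are bounded, as in the variance theorems of \cite{WP}, Assumption~\ref{as:channel} is automatic, because
\[
a_1(x)V(x+\nu_1)\le\cL V(x)+\sum_ja_j(x)V(x)\le\Bigl(\beta+\sum_ja_j(x)\Bigr)V(x)\,.
\]
Our results therefore cover those theorems, as well as the variant announced in \cite[Remark 5.1]{WP}.
\end{remark}

\begin{example}
Let $E=\{0,1,2,\dots\}$, with births at rate $c^*=1$ and deaths at rate $4\cdot\mathbf 1_{\{x>0\}}$. The assumptions hold for $V(x)=3^x$ and $f(x)=3^{x/2}$, with $\alpha=2/3$, $\beta=8/3$, $D=\{0\}$ and $\Lambda=3$. Here $f$ has unbounded increments, and $\pi(f^4)=\infty$ since $\pi(x)$ is proportional to $4^{-x}$.
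\end{example}

Assumption~\ref{as:drift} excludes explosion \cite[Theorem 2.1]{MT}; for bounded intensities this is immediate. We say that an adapted process $U$ has \emph{drift} $G$ if $U(t)-\int_0^tG(s)\,ds$ is a local martingale. For example, $g(X)$ has drift $\cL g(X)$ for every $g:E\to\mathbb R$. We use Dynkin's formula in the following standard form, which needs no integrability hypothesis.

\begin{lemma}\label{lem:dynkin}
Let $U\ge0$ have a deterministic initial value and a drift $G\le P-Q$, where $P,Q\ge0$ are adapted c\`adl\`ag processes. For every stopping time $\tau$,
\[
\E\{U(\tau)\mathbf 1_{\{\tau<\infty\}}\}+\E\int_0^\tau Q(s)\,ds\le U(0)+\E\int_0^\tau P(s)\,ds\,.
\]
\end{lemma}

\begin{proof}
Choose bounded localizing times $\tau_k\uparrow\infty$ with $\int_0^{\tau_k}(|G|+P+Q)\,ds\le k$. Optional stopping gives the inequality for $\tau\wedge\tau_k$. Let $k\to\infty$, using Fatou's lemma in the first term and monotone convergence in the integrals.
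\end{proof}

\subsection{The Poisson equation}
The next lemma is well known \cite{GI,GM}. We include its proof to keep the paper self-contained.

\begin{lemma}\label{lem:poisson}
Under Assumptions~\ref{as:irreducible} and~\ref{as:drift}, the chain is positive recurrent and $\pi(V)\le\beta/\alpha$. For every $\sqrt V$-bounded $f$ there is a $\sqrt V$-bounded $\hat f$ with $-\cL\hat f=\bar f$.
\end{lemma}

\begin{proof}
We may assume that $E$ has more than one point. Let $q(x)>0$ be the rate of leaving $x$, and $\cL(x,x')$ the rate of jumping from $x$ to $x'$. Fix $o\in E$ and let $\sigma$ be the first time that $X$ jumps into $o$ from another state. By concavity, $2\cL\sqrt V\le\cL V/\sqrt V\le-\alpha\sqrt V+\beta\mathbf 1_D$, so Lemma~\ref{lem:dynkin} gives
\[
\alpha\,\E_x\int_0^\sigma\sqrt{V(X(s))}\,ds\le2\sqrt{V(x)}+\beta\,\E_x\int_0^\sigma\mathbf 1_D(X(s))\,ds\,.
\]
By irreducibility, each visit to $d\in D$ is the last one before $\sigma$ with some probability $p_d>0$. The expectation on the right is thus at most $\sum_{d\in D}(p_dq(d))^{-1}$, and
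\begin{equation}\label{eqn:cycle}
\E_x\int_0^\sigma\sqrt{V(X(s))}\,ds\le C\sqrt{V(x)}
\end{equation}
with $C$ independent of $x$. In particular $\E_o\sigma<\infty$. The chain is therefore positive recurrent, and $\pi(g)=\E_o\int_0^\sigma g(X(s))\,ds/\E_o\sigma$ for $g$ nonnegative or $\pi$-integrable \cite[Section 3.5]{N}. Lemma~\ref{lem:dynkin} with $U=V(X)$, $X(0)=o$ and $\tau=\sigma$ now gives $\alpha\pi(V)\le\beta$.

Define $\hat f(x)=\E_x\int_0^\sigma\bar f(X(s))\,ds$. This function is $\sqrt V$-bounded by \eqref{eqn:cycle}, and $\hat f(o)=\pi(\bar f)\,\E_o\sigma=0$. Conditioning on the first jump gives
\[
q(x)\hat f(x)=\bar f(x)+\sum_{x'\ne x,\ x'\ne o}\cL(x,x')\hat f(x')\,.
\]
Since $\hat f(o)=0$, the restriction $x'\neq o$ can be dropped, and this is the Poisson equation.
\end{proof}

\section{Variance analysis of LR estimators}\label{sec:variance}

Consider the process $(X,A,Y)$, with coordinates $(x,u,y)$. Between firings we have $A'=\bar f(X)$ and $Y'=-a_1(X)$. When channel $j$ fires, $X$ jumps by $\nu_j$ and $Y$ by $\delta_{j1}$. Hence, if $\Phi(x,u,y)$ is polynomial in $(u,y)$, the process $\Phi(X,A,Y)$ has drift $\cG\Phi(X,A,Y)$, where
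\[
\cG\Phi=\bar f\,\partial_u\Phi-a_1\,\partial_y\Phi+\sum_{j=1}^ma_j\bigl[\Phi(x+\nu_j,u,y+\delta_{j1})-\Phi(x,u,y)\bigr]\,.
\]
For a function $H(x,u)$, write $H^+(x,u)=H(x+\nu_1,u)$ and $\Delta_1H=H^+-H$. Then $\cG H=\bar f\,\partial_uH+\cL H$, and expanding $(y+1)^2$ gives
\begin{equation}\label{eqn:product}
\cG(y^2H)=y^2\,\cG H+2y\,a_1\Delta_1H+a_1H^+\,.
\end{equation}
Below, $K$ denotes constants that depend on neither $x$ nor $t$.

\begin{theorem}\label{thm:CLR}
There is a constant $K$ such that, for all $x\in E$ and $t>0$,
\[
\E_x\{\cS_{\CLR}(t)^2\}\le K\Bigl(1+\frac{V(x)}t\Bigr)\,.
\]
In particular, $\limsup_{t\to\infty}\VAR\{\cS_{\CLR}(t)\}\le K$ for every initial state, and for every initial distribution under which $V$ is integrable.
\end{theorem}

\begin{proof}
The estimator is linear in $f$. By Lemma~\ref{lem:poisson} we may therefore rescale $f$ so that $|\bar f|\le\frac\alpha2\sqrt V$ and $|\hat f|\le\frac12\sqrt V$. Put
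\[
F(x,u)=u^2+2u\hat f(x)+V(x)\,.
\]
Since $|2u\hat f|\le\frac12(u^2+V)$, we have
\begin{equation}\label{eqn:compare}
\tfrac12(u^2+V)\le F\le\tfrac32(u^2+V)\,.
\end{equation}

{\it The drift of $F$.} The Poisson equation cancels the terms containing $u$:
\begin{equation}\label{eqn:GF}
\cG F=2u(\bar f+\cL\hat f)+2\bar f\hat f+\cL V\le\beta-\tfrac\alpha2V\,.
\end{equation}

{\it The drift of $y^2F$.} Assumption~\ref{as:channel} gives $a_1|\Delta_1V|\le\Lambda V$. It also gives $a_1\sqrt{V^+}=\sqrt{a_1}\sqrt{a_1V^+}\le\Lambda\sqrt V$, and hence $a_1|\Delta_1\hat f|\le\Lambda\sqrt V$. Together with \eqref{eqn:compare}, these bounds yield
\[
a_1|\Delta_1F|\le\Lambda\sqrt V\,\bigl(2|u|+\sqrt V\bigr)\le4\Lambda\sqrt{VF}\,,\qquad
a_1F^+\le\tfrac32\Lambda(u^2+V)\le3\Lambda F\,.
\]
Insert these estimates and \eqref{eqn:GF} into \eqref{eqn:product}, and complete the square in $|y|\sqrt V$:
\begin{equation}\label{eqn:key}
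\cG(y^2F)\le\beta y^2-\tfrac\alpha2y^2V+8\Lambda|y|\sqrt{VF}+3\Lambda F\le\beta y^2+\kappa F\,,
\end{equation}
where $\kappa=3\Lambda+32\Lambda^2/\alpha$.

{\it Integration.} Write $F(t)=F(X(t),A(t))$, so that $F(0)=V(x)$. Since $\cG y^2=a_1\le\Lambda$ and $\cG F\le\beta$, Lemma~\ref{lem:dynkin} gives
\begin{equation}\label{eqn:linear}
\E_x\{Y(t)^2\}\le\Lambda t\,,\qquad \E_x\{F(t)\}\le V(x)+\beta t\,.
\end{equation}
The same lemma, applied with \eqref{eqn:key}, then gives
\[
\E_x\{Y(t)^2F(t)\}\le\int_0^t\E_x\{\beta Y(s)^2+\kappa F(s)\}\,ds\le\tfrac12\beta(\Lambda+\kappa)t^2+\kappa V(x)t\,.
\]
By \eqref{eqn:compare} we have $\cS_{\CLR}(t)^2\le2Y(t)^2F(t)/(c^*t)^2$, which proves the bound. For a random initial state, integrate it over $x$.
\end{proof}

The other three estimators need no new estimate.

\begin{theorem}\label{thm:intCLR}
Theorem~\ref{thm:CLR} also holds with $\tilde\cS_{\CLR}$ in place of $\cS_{\CLR}$.
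\end{theorem}

\begin{proof}
Rescale $f$ as before. Since $A$ is continuous and of finite variation, integration by parts gives
\begin{equation}\label{eqn:parts}
\tilde\cS_{\CLR}(t)=\cS_{\CLR}(t)-\frac1{c^*t}\int_0^tA(s)\,dY(s)\,.
\end{equation}
By the It\^o isometry, \eqref{eqn:compare} and \eqref{eqn:linear}, the stochastic integral has second moment
\[
\E_x\int_0^tA(s)^2a_1(X(s))\,ds\le2\Lambda\int_0^t\E_x\{F(s)\}\,ds\le\Lambda\bigl(\beta t^2+2V(x)t\bigr)\,.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:LR}
The second moments of $\cS_{\LR}(t)$ and $\tilde\cS_{\LR}(t)$ under $\E_x$ are at most $K(t+1+V(x)/t)$. Their variances are thus $\mathcal O(t)$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Combine \eqref{eqn:LR} with the two theorems and the bound $\E_x\{Z(s)^2\}\le\Lambda t/(c^*)^2$ for $s\le t$.
\end{proof}

\begin{remark}
The form $a_j=c_jb_j$ is not essential. For a general dependence on $c$, the score is $Z(t)=\sum_j\int_0^t\psi_j(X(s-))\,dY_j(s)$ with $\psi_j=\partial_c\log a_j$. If the third coordinate $y$ stands for this score, \eqref{eqn:product} becomes
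\[
\cG(y^2H)=y^2\,\cG H+\sum_ja_j\bigl(2y\,\psi_j\Delta_jH+\psi_j^2H(x+\nu_j,u)\bigr)\,.
\]
The proofs carry over, with $m\Lambda$ in place of $\Lambda$, provided Assumption~\ref{as:channel} holds for each $j$ with $(a_j(|\psi_j|+\psi_j^2),\nu_j)$ in place of $(a_1,\nu_1)$. By the computation in Remark~\ref{rem:compare}, this is the case when all $a_j$ and $\psi_j$ are bounded.
\end{remark}

\section{Asymptotic unbiasedness of LR estimators}\label{sec:bias}

We close by recovering \cite[Theorem 3.1]{WP} from the estimates above. The additional hypotheses are among the standing assumptions of that paper.

\begin{theorem}\label{thm:bias}
Suppose in addition that every $a_j$ is $\sqrt V$-bounded, and that Assumptions~\ref{as:irreducible} and~\ref{as:drift} hold for all $c$ near $c^*$ with the same $V$, $\alpha$ and $\beta$. Then $\pi_c(f)$ is differentiable at $c^*$. For every initial state, the mean of each of the four estimators converges to this derivative as $t\to\infty$.
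\end{theorem}

\begin{proof}
Rescale $f$ as before and put $\varphi=b_1\Delta_1\hat f$. This function is $\sqrt V$-bounded by the proof of Theorem~\ref{thm:CLR}. We show that both the derivative and the limiting mean equal $\pi(\varphi)$.

{\it The derivative.} Lemma~\ref{lem:poisson} gives $\pi_c(V)\le\beta/\alpha$, so $\pi_c(a_j|\hat f|)<\infty$ for each $j$. We may therefore sum the balance equations of $\pi_c$ against $\hat f$ to get $\pi_c(\cL_c\hat f)=0$. As $\cL_c\hat f=-\bar f+(c-c^*)\varphi$, this says that
\[
\pi_c(f)-\pi(f)=(c-c^*)\,\pi_c(\varphi)\,.
\]
Since $\pi_c(\varphi)$ is bounded in $c$, it follows that $\pi_c(f)\to\pi(f)$ as $c\to c^*$. This conclusion holds for every $\sqrt V$-bounded observable, and so for $\varphi$. The displayed identity then shows that the derivative is $\pi(\varphi)$.

{\it The mean.} Let $H=u+\hat f$. Then $\cG H=0$ and $\cG(yH)=a_1\Delta_1H=c^*\varphi$, so
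\[
Z(t)\bigl(A(t)+\hat f(X(t))\bigr)-\int_0^t\varphi(X(s))\,ds
\]
is a local martingale. Because $H^2\le F$, Lemma~\ref{lem:dynkin} and \eqref{eqn:key} bound the first term in $L^2$, uniformly over stopping times $\tau\le t$. Also $\E_x\int_0^t|\varphi(X(s))|\,ds<\infty$ by \eqref{eqn:compare} and \eqref{eqn:linear}. The process is thus a martingale, and
\[
\E_x\{\cS_{\CLR}(t)\}=\frac1t\,\E_x\int_0^t\varphi(X(s))\,ds-\frac1t\,\E_x\{Z(t)\hat f(X(t))\}\,.
\]
The bound $\E_x\{A(t)^2\}\le2(V(x)+\beta t)$, applied to a multiple of $\varphi$ in place of $f$, shows that the first term is $\pi(\varphi)+\mathcal O(t^{-1/2})$. Lemma~\ref{lem:dynkin} for $e^{\alpha t}V(X(t))$ gives $\E_x\{V(X(t))\}\le V(x)+\beta/\alpha$, so the second term is $\mathcal O(t^{-1/2})$ by the Cauchy--Schwarz inequality. Finally, $Y$ and $\int_0^\cdot A\,dY$ are square integrable martingales starting at zero. By \eqref{eqn:LR} and \eqref{eqn:parts}, all four estimators have the same mean.
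\end{proof}

\end{document}
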